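\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algr}{Algorithm}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\meet}{\mathsf{meet}}
\newcommand{\lev}{\mathrm{lev}}

\title{Graph Zigzag Persistence with Logarithmic-Time Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two consecutive steps of a graph filtration of length $m$ are switched, the ordinary barcode can be updated in $O(\log m)$ time. For zigzag filtrations, the best known bound is $O(\sqrt m\,\log m)$, due to Dey, Hou, and Parsa, who asked whether it can be improved. We show that (i)~the entire zigzag barcode can be updated in $O(\log m)$ expected time per switch by a Las Vegas algorithm; (ii)~it can be updated deterministically in $O(\log^2 m)$ amortized time; (iii)~it can be computed from scratch in $O(m\log n)$ time, where $n$ is the size of the largest graph in the filtration. Both update algorithms need only near-linear preprocessing time and space.
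\end{abstract}

\section{Introduction}

Zigzag persistence~\cite{CdS} describes the components and cycles of a graph that both gains and loses vertices and edges. If the times of these events depend on a parameter, the filtration changes by \emph{switches} of consecutive events, and one would like to follow the barcode without recomputing it. For general complexes, a switch in a filtration of length $m$ costs $O(m)$ time, in the standard setting~\cite{CEM} as well as the zigzag setting~\cite{DH24,DHM}. For time series, a richer set of updates takes logarithmic time plus the size of the change~\cite{banana}.

Dey, Hou, and Parsa~\cite{DHP} studied the problem on graphs. They handle a switch in a standard filtration in $O(\log m)$ time, and this also covers some types of zigzag bars. For the open-open bars in dimension $0$ and the bars in dimension $1$, they need $O(\sqrt m\,\log m)$ time per switch after $O(m^{1.5}\log m)$ preprocessing. They also compute a graph zigzag barcode in $O(m\log m)$ time, following the $O(m\log^4 n)$ algorithm of~\cite{DH21}, where $n$ is the size of the union of the graphs. They ask whether the switch time can be reduced, and whether $O(m\log n)$ time suffices for the computation. We know of no later progress on either question, and we answer both:

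\begin{enumerate}
\item All bars of a graph zigzag filtration can be maintained in $O(\log m)$ expected time per switch, after $O(m\log^3m)$ expected preprocessing time. The output is always correct and the bound is not amortized. See Sections~\ref{sec:update} and~\ref{sec:grid}.
\item Without randomization, a switch takes $O(\log^2m)$ amortized time, with $O(m\log m)$ preprocessing time and space. See Section~\ref{sec:det}.
\item The barcode can be computed in $O(m\log n)$ time, even if $n$ only bounds the size of each individual graph. See Section~\ref{sec:static}.
\end{enumerate}

For the first result, we cut the additions and the deletions into blocks of about $\log^2m$ edges. We then run the vineyard algorithm~\cite{CEM}, remembering only the parts of each representative cycle that lie in the two blocks where its bar ends. A switch inside a block takes $O(\log m)$ word operations. A switch across blocks is rare, and we recover the forgotten information from a connectivity structure for a graph filtered by two changing orders.

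The construction draws on several known ideas. Maintaining connectivity at selected positions of the filtration is the approach of~\cite{DHP}. Shrinking a graph to the endpoints of a block of edges is in the spirit of Eppstein's offline spanning tree algorithm~\cite{Epp}. The staircases that we attach to vertices are variants of elder-rule staircodes~\cite{CKMW}. The pointers between vertices resemble triplet merge trees~\cite{SM} and the shallow trees used for temporal connectivity in~\cite{DGS}. Random levels are used as in skip lists~\cite{Pugh} and randomized linking~\cite{GKLT}.

\section{Preliminaries}

\paragraph{Graph zigzag persistence.}
A \emph{graph zigzag filtration} is a sequence
\[\Fcal:\varnothing=G_0\leftrightarrow G_1\leftrightarrow\cdots\leftrightarrow G_m=\varnothing\]
of graphs in which each step adds or deletes one vertex or edge. Its homology over $\mathbb Z_2$ decomposes into intervals, called \emph{bars}~\cite{CdS}. Each bar is generated by a pair of steps, its creator and its destroyer. Its left end is \emph{closed} if the creator is an addition, and its right end is \emph{closed} if the destroyer is a deletion. Other ends are \emph{open}. A \emph{switch} exchanges two consecutive steps on different simplices, provided the result is again a filtration.

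Regard every addition as introducing a new copy of its vertex or edge. The copies form a multigraph $\hat G=(V,E)$. Performing all additions first and all deletions afterwards, each in their original order, gives the \emph{up-down filtration} $\Ucal$. Its \emph{ascending part} and its reversed \emph{descending part} are standard filtrations of $\hat G$. An edge is \emph{positive} in one of them if it closes a cycle there. We use the following results.

\begin{fact}[\cite{DH22}, {\cite[Sections 3--5]{DHP}}]\label{fact}
The filtration $\Ucal$ can be built in $O(m)$ time. The bars of $\Fcal$ and $\Ucal$ are generated by the same pairs of steps, and a bar is read off from its pair in constant time. Moreover:
\begin{enumerate}
\item[(a)] The closed-open and open-closed bars come from the standard vertex-edge pairs of the ascending and descending parts. The closed-closed bars in dimension $0$ pair the first added and the last deleted vertex of each component of $\hat G$. All these can be maintained in $O(\log m)$ worst-case time per switch, after $O(m\log m)$ preprocessing.
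\item[(b)] The remaining bars come from the \emph{edge-edge pairing}, a bijection between the positive edges of the two parts. A bijection between these sets is the edge-edge pairing if, for each of its pairs $(e,f)$, some cycle has $e$ as its last added edge and $f$ as its first deleted edge.
\end{enumerate}
\end{fact}

\paragraph{Two orders on the edges.}
Let $N=|E|$. Number the edges by $x:E\to\{1,\dots,N\}$ in order of addition, and by $y:E\to\{1,\dots,N\}$ in reverse order of deletion. A switch either leaves both orders unchanged or exchanges two consecutive edges in one of them. We call the latter an \emph{$x$-swap} or a \emph{$y$-swap}. The two are symmetric, so we describe only $x$-swaps. Let
\[H_{i,j}=(V,\{e: x(e)\le i,\ y(e)\le j\}).\]
A \emph{cycle} is an edge set in which all degrees are even. The \emph{point} of a nonempty cycle $z$ is $(x(z),y(z))$, where $x(z)$ and $y(z)$ are the maxima of $x$ and $y$ on $z$. A basis of the cycle space is \emph{adapted} if its cycles have distinct $x$-values and distinct $y$-values. The following procedure is that of Yan et al.~\cite{Yan}, as used in~\cite{DHP}, up to exchanging the two orders.

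\begin{algr}\label{alg:sweep}
Insert the edges into a forest on $V$ in order of $x$. Whenever an edge closes a cycle, report the point of that cycle and remove the edge of the cycle with the largest $y$-value.
\end{algr}

The cycles closed in this way form an adapted basis. In any adapted basis, a sum of basis cycles has the largest $x$-value and the largest $y$-value among its terms. The coordinates of the points of the basis are therefore exactly the positions of the positive edges in the two orders. By Fact~\ref{fact}(b), the set $D$ of these points is the edge-edge pairing. Conversely, \emph{any} choice of one cycle for each point of $D$ is an adapted basis, since cycles with distinct $x$-values are independent.

It remains to maintain $D$. The vineyard rule~\cite{CEM,DHP} takes the following form.

\begin{observation}\label{obs:swap}
Swap the edges $e,f$ with $x(e)=i$ and $x(f)=i+1$. Let $z,z'$ be the basis cycles with $x(z)=i$ and $x(z')=i+1$, when they exist. The following rule keeps the basis adapted.
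\begin{itemize}
\item If both exist and $e\in z'$, replace the one with the larger $y$-value by $z+z'$. The sum gets $x$-value $i$, and the other cycle gets $i+1$.
\item Otherwise keep the cycles. Then $z$ gets $x$-value $i+1$, while $z'$ gets $i+1$ if $e\in z'$ and $i$ if not.
\end{itemize}
\end{observation}

Indeed, $z$ contains $e$ but not $f$. In the first case $z+z'$ thus contains $f$ but not $e$, and it has the $y$-value of the cycle that it replaces.

\paragraph{Model of computation.}
We use a word RAM with $\Theta(\log m)$-bit words. Expectations are over the random bits of the algorithm, for an arbitrary fixed sequence of switches. The switches may also be chosen in response to earlier barcodes, because barcodes do not depend on these bits.

\section{Updating graph zigzag persistence}\label{sec:update}

Fix a power of two $s=\Theta(\log^2m)$ and let $M=\lceil N/s\rceil+1$. A \emph{grid} consists of two partitions $X_1,\dots,X_M$ and $Y_1,\dots,Y_M$ of $E$ into possibly empty \emph{blocks} of at most $s+1$ edges. Write $X(e)$ and $Y(e)$ for the indices of the blocks containing $e$, and put
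\[H[a,c]=(V,\{e: X(e)\le a,\ Y(e)\le c\}),\qquad 0\le a,c\le M.\]
The \emph{terminals} of a block are the endpoints of its edges. A \emph{move} transfers one edge between consecutive blocks of one partition, respecting the size bound. Section~\ref{sec:grid} proves the following.

\begin{proposition}\label{prop:grid}
There is a Las Vegas data structure, with expected construction time and space $O(m\log^3m)$, that supports a move in $O(\log^3m)$ expected time and the following queries in $O(\log m)$ expected time:
\begin{itemize}
\item $\lead(t,a,c)$ returns a vertex of the component of $t$ in $H[a,c]$, the same one for all $t$ in that component;
\item $\meet(t,t',a)$ returns the least $c$ for which $t,t'$ are connected in $H[a,c]$, or $\infty$ if there is none.
\end{itemize}
The same holds with the coordinates exchanged. The bounds apply to each operation of any fixed sequence.
\end{proposition}

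\paragraph{Blocks and traces.}
Choose $\theta\in\{0,\dots,s-1\}$ uniformly at random, once and for all. In each order, put the edge at position $i$ into block $\lceil(i+\theta)/s\rceil$. Each block has $s+1$ slots, and an edge keeps its slot as long as it stays in the block. A subset of a block is thus a bit vector of $O(\log m)$ words.

Let $(i,j)\in D$, with positions $i$ and $j$ belonging to $X_a$ and $Y_c$. We store a record containing $(i,j)$ and the two \emph{traces} $z\cap X_a$ and $z\cap Y_c$ of some cycle $z$ with point $(i,j)$. The cycle itself is not stored. Two arrays give access to the record from $i$ and from $j$.

\begin{algr}[Update for an $x$-swap]\label{alg:swap}
Let $x(e)=i$ and $x(f)=i+1$. If $e,f$ are in one block, perform~A. If $e\in X_a$ and $f\in X_{a+1}$, perform~B, then~A, then~C. This restores the position of the block boundary.

\begin{description}
\item[A. Swap inside a block.]
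Apply Observation~\ref{obs:swap}, reading whether $e\in z'$ from the $x$-trace of $z'$. To form $z+z'$, add the $x$-traces. Add the $y$-traces if they belong to the same block, and otherwise keep the one in the later block.

\item[B. Move the first edge $f$ of $X_{a+1}$ to $X_a$.]
Perform the move in the grid. Remove $f$ from the $x$-traces of the records that stay in $X_{a+1}$. Suppose that $D$ has a point $(i',j)$ with $i'=x(f)$. Let $g$ be the edge with $y(g)=j$, and let $c=Y(g)$. Use $\lead$ queries to contract the components of $H[a-1,c-1]$ in $H_{i',j}$. In the contracted graph, find a cycle containing both $f$ and $g$, and take its intersections with $X_a$ and $Y_c$ as the new traces.

\item[C. Move the last edge $e=uu'$ of $X_a$ to $X_{a+1}$.]
Perform the move in the grid. The record with $x$-value $x(e)$, if any, gets the $x$-trace $\{e\}$. Let $c^*=\meet(u,u',a)$, and let $C_c$ be the component of $u$ in $H[a,c]$. Consider any other record in $X_{a+1}$, with cycle $z$ and $y$-trace in $Y_c$. Decide whether $e$ belongs to its $x$-trace as follows.
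\begin{description}
\item[C.1. $c\le Y(e)$:] If $c<Y(e)$, it does not. If $c=Y(e)$, consult the $y$-trace.
\item[C.2. $c>Y(e)$ and $c>c^*$:] Declare that it does not.
\item[C.3. $Y(e)<c<c^*$:] It does if and only if an odd number of edges of $z\setminus\{e\}$ leave $C_c$.
\item[C.4. $Y(e)<c=c^*$:] Use the same test with $C_{c-1}$.
\end{description}
\end{description}
\end{algr}

\begin{proposition}\label{prop:swap}
Algorithm~\ref{alg:swap} maintains valid records. Part~A takes $O(\log m)$ time, and Parts~B and~C take $O(\log^3m)$ expected time.
\end{proposition}

\begin{proof}
In Part~A, a cycle whose $y$-trace is in an earlier block has no edges in the later block. The traces of the sum are therefore correct.

In Part~B, cycles with $x$-value less than $x(f)$ do not contain $f$, so their records stay valid. The edges of $H_{i',j}$ outside $H[a-1,c-1]$ lie in $X_a\cup Y_c$. Hence the contracted graph has $O(s)$ edges, loops included, and is built with $O(s)$ queries. The old cycle of the record shows that $f$ and $g$ both lie on cycles of this graph. Find a cycle through each by graph search. One of the two, or their sum, contains both edges. Adding paths inside the contracted components turns it into a cycle of $H_{i',j}$. That cycle has point $(i',j)$ and the stated traces.

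In Part~C, a cycle with $x$-value $x(e)$ meets $X_{a+1}$ only in $e$, and cycles with smaller $x$-values avoid $e$. Case~C.1 is immediate. In Case~C.2, the graph $H[a,c^*]+e$ has a cycle through $e$. Adding it to $z$ changes neither the point of $z$ nor any bit stored so far, so we may assume $e\notin z$. In Cases~C.3 and~C.4, the component contains $u$ but not $u'$. The test is correct because every cycle crosses a cut an even number of times.

It remains to evaluate these tests. In Case~C.3, every edge of $z$ leaving $C_c$ lies in $X_{a+1}$. Compute $\meet(u,t,a)$ for all terminals $t$ of $X_{a+1}$, and sort these values together with the indices $c$ of the records. Sweep through them, keeping the bit vector of the edges of $X_{a+1}\setminus\{e\}$ that leave $C_c$. Each bit is flipped at most twice, and each test is an inner product modulo $2$, which takes $O(\log m)$ time. In Case~C.4, the leaving edges lie in $X_{a+1}$ or in $Y_{c^*}\setminus X_{a+1}$. A further $O(s)$ queries give the bit vector for the second set, and the test is a sum of two inner products.

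Each of Parts~B and~C thus needs one move, $O(s)$ queries, and $O(s\log m)$ other work. The moves and queries are determined by $\theta$ and the switches, so Proposition~\ref{prop:grid} applies for each value of $\theta$.
\end{proof}

\paragraph{Time complexity.}
Two given consecutive positions lie in different blocks with probability $1/s$. The expected time of a swap is therefore $O(\log m+s^{-1}\log^3m)=O(\log m)$.

\paragraph{Preprocessing.}
Compute $D$ by Algorithm~\ref{alg:sweep} with Link-Cut trees~\cite{ST}, and build the structure of Proposition~\ref{prop:grid}. Then obtain the traces of each point as in Part~B. This takes $O(m\log^3m)$ expected time.

Together with Fact~\ref{fact}, we obtain our main result.

\begin{theorem}\label{thm:main}
The barcode of a graph zigzag filtration of length $m$, in all dimensions, can be maintained by a Las Vegas algorithm in $O(\log m)$ expected time for each switch. The expected preprocessing time and space are $O(m\log^3m)$.
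\end{theorem}

\section{Maintaining connectivity on the grid}\label{sec:grid}

We now prove Proposition~\ref{prop:grid}. Grid points $(a,c)$ are ordered coordinatewise. Fixing $a$ gives a \emph{column}, fixing $c$ gives a \emph{row}, and both are called \emph{lines}. Everything described for columns is also done for rows.

Let $\lambda=\log\log m$, let $B=\Theta(\log^{1/4}m)$ be a power of two with $B\ge2$, and let $K=\lceil\log_Bm\rceil$. Thus $K\lambda=O(\log m)$. We use gradually resized hash tables with constant expected time per operation. Sets sorted by a grid coordinate are kept in hashed van Emde Boas trees~\cite{MN}, which support updates and predecessor or successor searches in $O(\lambda)$ expected time. Hashing uses its own independent random bits, and time bounds below are already averaged over them.

\subsection{Levels, cores, and corners}

Give the vertices independent \emph{levels} in $\{0,\dots,K\}$, with $\Pr[\lev(v)\ge k]=B^{-k}$. The level of a nonempty vertex set is the largest level in it. Its \emph{core} consists of the vertices attaining that level, and its \emph{lead} is the core vertex with the smallest name. A vertex is \emph{central} in a graph if it lies in the core of its component. For $H[a,c]$ we say ``central at $(a,c)$''. We often use the following immediate property.

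\begin{observation}\label{obs:mono}
If $v$ is central in a graph, it is central in every spanning subgraph. The core of its component in the subgraph is contained in the original core.
\end{observation}

\begin{proposition}\label{prop:core}
Consider increasing sequences of vertex sets that are fixed independently of the levels.
\begin{enumerate}
\item[(i)] The union of the cores in one sequence has expected size $O(BK)$.
\item[(ii)] The largest core in $\log^{O(1)}m$ sequences has expected size $O(B\lambda)$.
\item[(iii)] For any constant $\gamma$, all cores in $m^{O(1)}$ sequences have size $O(B\log m)$ with probability at least $1-m^{-\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cores of level $k$ in one sequence are nested. Let $n_k$ be the size of the largest, or $0$ if there is none. Order the vertices by first appearance, breaking ties by name. If $n_k\ge r$, then the first $r$ vertices of level at least $k$ all have level exactly $k$. For $k<K$, this has probability at most $(1-1/B)^r$. For $k=K$, we have
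\[\Pr[n_K\ge r]\le\binom{m}{r}B^{-Kr}\le\frac1{r!}\le 2(1-1/B)^r.\]
Summing these tail bounds gives (i), and union bounds give (ii) and (iii).
\end{proof}

When analyzing an operation, we assume the bound in (iii) for all components of the grid before and after it. Every operation is correct and takes polynomial time for all choices of levels. For large $\gamma$, the excluded event therefore adds only $O(1)$ to the expected time.

\begin{definition}
An \emph{escape corner} of $v$ is a minimal grid point at which $v$ is not central. An \emph{inner corner} of $v$ is a minimal grid point at which $v$ is not the lead of its component, provided $v$ is central there. The \emph{label} of an inner corner is the lead of that component. We call $v$ the \emph{owner} of its corners.
\end{definition}

For each vertex, the corners of either kind form an antichain, which we store sorted by both coordinates. The \emph{current} corner of that kind for column $a$ is the one in the last column not exceeding $a$. It has the lowest row among the corners in columns up to $a$.

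Let $h_a(v)$ be the least $c$ such that $v$ is not central at $(a,c)$. Let $d_a(v)$ be the least $c<h_a(v)$ such that $v$ is not the lead at $(a,c)$. Either value is $\infty$ if there is no such $c$, and both can be read from the current corners. By Observation~\ref{obs:mono}, the corners of $v$ in column $a\ge1$ are exactly the following:
\begin{equation}\label{eq:corners}
\begin{aligned}
&\text{an escape corner }(a,h_a(v)),&&\text{if }h_a(v)<h_{a-1}(v);\\
&\text{an inner corner }(a,d_a(v)),&&\text{if }d_a(v)<d_{a-1}(v).
\end{aligned}
\end{equation}

\paragraph{Anchors and tables.}
At an escape corner, we want to find a vertex of higher level in the component of the owner. We do not store one directly, since a single move could invalidate it at every corner of a line. Instead we use an indirection.

Let $(a,c)$ be an escape corner of $v$. An \emph{$x$-anchor} for it is a terminal of $X_a$ in the component of $v$ in $H[a-1,c]$. One exists because this component grows on passing to $H[a,c]$. Likewise, a \emph{$y$-anchor} is a terminal of $Y_c$ in the component of $v$ in $H[a,c-1]$. Each of the two anchors is either stored or \emph{missing}. Each line lists the corners whose anchor for that line is missing, and for each terminal it lists the corners anchored there.

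From time to time, a line is \emph{refreshed}. Refreshing column $a$ supplies all its missing $x$-anchors, records the time, and rewrites its \emph{table}. For each terminal $t$ of $X_a$ and each $k$, the table holds a \emph{witness}: a vertex of level greater than $k$ in the component of $t$ in $H[a,c]$, for the least $c$ at which there is one. Later moves between rows may make the table outdated. We maintain only two invariants:
\begin{itemize}
\item[(I1)] Each line has been refreshed since its block last changed.
\item[(I2)] Each escape corner stores its anchor for the more recently refreshed of its two lines.
\end{itemize}

\begin{proposition}\label{prop:jump}
Given an escape corner $(a,c)$ of $v$, one can find in constant time a vertex of level greater than $\lev(v)$ that is connected to $v$ in $H[a,c]$.
\end{proposition}

\begin{proof}
Say column $a$ was refreshed after row $c$. A move that changes $H[a,c]$ changes $X_a$ or $Y_c$. By (I1), the graph $H[a,c]$ has therefore not changed since the table of column $a$ was written. By (I2), an $x$-anchor $t$ is stored. It lies in the component of $v$ in $H[a,c]$, whose level exceeds $\lev(v)$. The witness for $(t,\lev(v))$ was thus taken from a row at most $c$, and it lies in this component.
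\end{proof}

\subsection{Queries}

To \emph{prepare} a vertex $t$ in column $a$, set $v_0=t$ and $g_0=0$. As long as $h_a(v_i)<\infty$, obtain $v_{i+1}$ by applying Proposition~\ref{prop:jump} to the current escape corner of $v_i$, and set $g_{i+1}=\max(g_i,h_a(v_i))$. Levels increase along this \emph{chain}, so preparation takes $O(K\lambda)=O(\log m)$ time.

For any $c$, the last $v_i$ with $g_i\le c$ is connected to $t$ in $H[a,c]$ and has $h_a(v_i)>c$. It therefore lies in the core of the component of $t$. In particular, the chain gives the first row at which the level of this component exceeds any given $k$, along with a witness. We call the cores of the components of $t$ in $H[a,0],\dots,H[a,M]$ the \emph{cores of $t$ in column $a$}.

\begin{proposition}\label{prop:query}
Suppose that $t,t'$ are prepared in column $a$ and that their cores in this column have size at most $L$. Then $\lead(t,a,c)$ takes $O(L\lambda)$ time, and $\meet(t,t',a)$ takes $O(L\lambda^2)$ time.
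\end{proposition}

\begin{proof}
Find a core vertex $v$ by binary search in the chain. By Observation~\ref{obs:mono}, $v$ fails to be the lead exactly when it has a current inner corner in a row at most $c$. In that case, the label is a vertex of the same core with a smaller name. Following labels reaches the lead in fewer than $L$ steps.

For $\meet$, assume $t\ne t'$ and test connectivity by comparing leads. Consider the $g$-values of both chains, together with $\infty$. Two binary searches give consecutive values $c_0<c_1$ among them with $c_0<\meet(t,t',a)\le c_1$. For $c_0\le c<c_1$, the two lead computations start from fixed vertices. Their results can change only at the rows of the at most $2L$ inner corners that they follow. The answer is one of these rows or $c_1$, and we find it by sorting and another binary search. Since $L=O(B\log m)$, there are $O(\lambda)$ tests in total.
\end{proof}

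For a fixed query, the expectation of $L$ is $O(B\lambda)$. As $B\lambda^3=O(\log m)$, this proves the query bounds of Proposition~\ref{prop:grid}.

\paragraph{Listing a core.}
The columns for which an inner corner is current form an interval, which we split into $O(\log m)$ dyadic intervals. For each label and each dyadic interval, we keep the corresponding corners sorted by row. Inserting or deleting an inner corner changes $O(1)$ intervals and costs $O(\lambda\log m)$ time.

Given a vertex $w$ that is central at $(a,c)$, we can now list the vertices whose current inner corner has label $w$ and row at most $c$. They all belong to the core containing $w$. By the preceding proof, repeating this from the lead reaches the whole core. Starting from any one of its vertices, a core can thus be listed in $O(\lambda\log m)$ time per vertex.

\subsection{Refreshing a line}

For a set $P$ of at most $s+1$ edges, let $H_P[c]$ be $H[a-1,c]$ together with the edges $e\in P$ having $Y(e)\le c$.

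\begin{proposition}\label{prop:summary}
Let $W$ be a set of $\log^{O(1)}m$ vertices containing the endpoints of $P$. Suppose that the cores of its vertices in column $a-1$ have size at most $L$. Using queries in column $a-1$ only, one can compute the following in $O((s+|W|)(\log m+L\lambda^3))$ time:
\begin{enumerate}
\item[(i)] an order on $W$ in which every component of every $H[a-1,c]$ is contiguous;
\item[(ii)] a weighted forest $\Gamma$ on $W$ whose edges of weight at most $c$ connect two vertices if and only if $H_P[c]$ does;
\item[(iii)] for all $t\in W$ and all $k$, the least row $\eta(t,k)$ at which the component of $t$ in $H_P[\cdot]$ has level greater than $k$, with a witness if $\eta(t,k)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Prepare all vertices of $W$. Sort them lexicographically by the sequences
\[(\lead(t,a-1,M),\ \lead(t,a-1,M-1),\ \dots,\ \lead(t,a-1,0)).\]
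Two vertices are connected at row $c$ exactly when their sequences agree from $M$ down to $c$. So this order satisfies (i), and a comparison needs one $\meet$ and two $\lead$ queries.

Join consecutive vertices by an edge weighted with their $\meet$ value. By (i), this path describes the connectivity of $W$ throughout column $a-1$. Add each $e\in P$ with weight $Y(e)$, and let $\Gamma$ be a minimum spanning forest of the result. This gives (ii).

Let $\eta_0(t,k)$ be the analogue of $\eta(t,k)$ in column $a-1$, which is known from the chain of $t$. Let $b(t,t')$ be the largest weight on the path from $t$ to $t'$ in $\Gamma$, with $b(t,t)=0$ and $b=\infty$ if there is no path. The component of $t$ in $H_P[c]$ is the union of the components in $H[a-1,c]$ of the vertices $t'$ with $b(t,t')\le c$. Hence
\[\eta(t,k)=\min_{t'\in W}\max\bigl(b(t,t'),\eta_0(t',k)\bigr),\]
and the chain of a minimizer supplies a witness. For each $k$, one upward and one downward pass through $\Gamma$ find all these minima in $O(|W|)$ time.
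\end{proof}

To refresh column $a$, apply Proposition~\ref{prop:summary} with $P=X_a$. Let $W$ consist of the terminals of $X_a$ and the owners of the $\mu$ escape corners in this column whose $x$-anchors are missing. Part~(iii) gives the table. By part~(i), each missing anchor can be taken to be the owner itself or the nearest terminal on one side of it in the order. A constant number of $\lead$ queries decides which.

The owner $v$ of an escape corner $(a,c)$ is central at $(a-1,c)$ in a component that contains a terminal $t$. By Observation~\ref{obs:mono}, every core of $v$ in column $a-1$ is contained in a core of $t$ in that column. Thus $|W|=\log^{O(1)}m$, and the refresh takes time
\begin{equation}\label{eq:refresh}
O\bigl((s+\mu)(\log m+L\lambda^3)\bigr),
\end{equation}
where $L$ is the size of the largest core of a terminal of $X_a$ in column $a-1$. The owner of an inner corner in column $a$ also lies in such a core, for the same reason. By Proposition~\ref{prop:core}(i), a line therefore has $O(sBK)$ corners in expectation.

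\subsection{Moving an edge}

Let $e=uu'$ move between $X_a$ and $X_{a+1}$, in either direction. Only the graphs of column $a$ change. Put $P=X_a\setminus\{e\}$ and let $T$ be the set of endpoints of $P\cup\{e\}$. The graphs $H^-[c]=H_P[c]$ and $H^+[c]=H_{P\cup\{e\}}[c]$ form the old and the new column $a$, in some order. Let $R$ be the union of the cores of the components of $u$ and $u'$ in $H^-[0],\dots,H^-[M]$. Its expected size is $O(BK)$.

\begin{proposition}\label{prop:local}
Let $v$ be central in $H^-[c]$ or in $H^+[c]$.
\begin{enumerate}
\item[(i)] If $v\notin R$, then $v$ has the same component in both graphs.
\item[(ii)] If $v\in R$, then the whole core containing $v$ lies in $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
In either case $v$ is central in $H^-[c]$. If $v\notin R$, its component there avoids $u$ and $u'$, which proves (i).

For (ii), suppose first that the component of $v$ contains $u$ or $u'$. In $H^-[c]$, each vertex of its core is then central and connected to $u$ or $u'$, so it lies in $R$. Otherwise, the component is one of $H^-[c]$. Since $v\in R$, it is central in the component of $u$ or $u'$ in some $H^-[c']$ with $c'>c$. Now apply Observation~\ref{obs:mono}.
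\end{proof}

\begin{algr}[Move]\label{alg:move}\leavevmode
\begin{enumerate}
\item Apply Proposition~\ref{prop:summary} to $P$ and $T$. For each $w\in\{u,u'\}$ and $k\ge\lev(w)$, let $c=\min(\eta(w,k)-1,M)$. For each $t\in T$ connected to $w$ in $H^-[c]$, take from its chain a core vertex of its component in $H[a-1,c]$. If this vertex has level $k$ and has not been listed for $(w,k)$, list that core. The listed vertices form $R$.
\item For $v\in R$, record $h_b(v)$ and $d_b(v)$ for $b=a\pm1$. If $d_{a+1}(v)<\infty$, also record $\lead(v,a+1,d_{a+1}(v))$.
\item Apply Proposition~\ref{prop:summary} to the new block $X_a$ and $W=T\cup R$. For $v\in R$, set $h_a(v)=\eta(v,\lev(v))$. Insert the edges of $\Gamma$ by increasing weight, treating equal weights together and tracking the lead of each component of $\Gamma$. Let $d_a(v)$ be the first weight below $h_a(v)$ at which $v$ is no longer that lead, or $\infty$, and record the lead at that weight.
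\item Rebuild the corners and labels of the vertices of $R$ in columns $a$ and $a+1$ by~\eqref{eq:corners}. The new escape corners have both anchors missing. In these two columns, also mark every $x$-anchor equal to $u$ or $u'$ as missing.
\item Refresh column $a$, and then column $a+1$.
\item For each escape corner created in Step~4, refresh its row with probability $1/s$, independently.
\end{enumerate}
\end{algr}

\begin{proposition}
Algorithm~\ref{alg:move} correctly updates the structure in $O(\log^3m)$ expected time.
\end{proposition}

\begin{proof}
\emph{Correctness.} For each $(w,k)$, Step~1 lists the level-$k$ vertices in the largest component of $w$ in $H^-[\cdot]$ that has level at most $k$. So it finds $R$. By Proposition~\ref{prop:local}(ii), the lead tracked in Step~3 is the true lead for as long as $v$ is central. Step~4 therefore gives the correct corners and labels for $R$. Corners, labels, and anchors outside columns $a,a+1$ are defined by graphs and blocks that do not change.

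For $v\notin R$, Proposition~\ref{prop:local}(i) shows that the points at which $v$ is central do not change, nor do its components at these points. Its corners and labels thus stay correct. Its anchors stay valid unless they cease to be terminals, which can happen only to those discarded in Step~4.

Steps~1--3 query the old structure. The first refresh in Step~5 uses only corners in columns before $a$, which are unaffected. The second also uses corners in column $a$, for which (I1) and (I2) have just been restored. After that, both invariants hold everywhere, and Step~6 preserves them.

\emph{Missing anchors.} Fix the levels and a line. Let $\mu_0$ be the number of its anchors that are missing before the move. Each belongs to a corner created in Step~4 of a move in the other partition. That creation was followed by a coin toss which would have refreshed the line with probability $1/s$. The sequence of such creations is determined by the levels and the moves. Since $\mu_0$ is at most the number of failed tosses after the last success, we have
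\begin{equation}\label{eq:missing}
\mathbb E[\mu_0\mid\text{levels}]\le s.
\end{equation}
The present move adds $O(BK)$ missing anchors in expectation. Indeed, it creates at most $2|R|$ escape corners, and the owner of each discarded anchor lies in a core of $u$ or $u'$ in column $a-1$ or in the old column $a$.

\emph{Steps 1--5.} Let $L$ be the size of the largest core, in column $a-1$ or the new column $a$, of a vertex of $T$ or a terminal of $X_{a+1}$. Then $\mathbb E L=O(B\lambda)$ and $L=O(B\log m)$. Each vertex of $R$ is central in a component of some $H[a-1,c]$ that meets $T$. So $L$ also bounds its cores in column $a-1$.

We spend $O(\log m+L\lambda^3)$ time on each of the $O(s)$ terminals and each previously missing anchor. This includes the $O(K)$ chain searches per terminal in Step~1. By~\eqref{eq:missing}, the expected total is $O(s(\log m+B\lambda^4))=O(\log^3m)$. We spend $O(B\lambda^3\log m)$ time on each vertex of $R$ and each newly missing anchor. The expected total is $O(B^2K\lambda^3\log m)=O(\log^3m)$.

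\emph{Step 6.} Fix the levels again. The expected number of refreshes is at most $2|R|/s$, and the new tosses are independent of the earlier ones. We have $|R|=O(BK\log m)=O(Bs)$. By~\eqref{eq:refresh} and~\eqref{eq:missing}, each refresh therefore takes $O(Bs\cdot B\lambda^3\log m)$ expected time. Averaging over the levels gives
\[O(B^3K\lambda^3\log m)=O(\lambda^2\log^{11/4}m)=O(\log^3m).\qedhere\]
\end{proof}

\paragraph{Preprocessing.}
Start with no edges and no corners, and regard all rows as refreshed at time $0$. Insert the edges one at a time into $X_1$, then $X_2$, and so on, each with its final value $Y(e)$. While $X_a$ is being filled, all later columns equal column $a$ and have no corners. An insertion is therefore performed by Steps~1--5, omitting everything about column $a+1$. Only column tables are consulted, and Proposition~\ref{prop:jump} remains valid. The insertions take $O(m\log^3m)$ expected time.

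Finally, refresh every row. By~\eqref{eq:refresh}, each takes $O(sBK\cdot B\lambda^3\log m)=O(s\log^3m)$ expected time, and afterwards no anchor is missing. At any time, the structure has $O(mBK)$ corners in expectation, each using $O(\lambda\log m)$ words, and the tables use $O(mK)$ words. This completes the proof of Proposition~\ref{prop:grid}, and hence of Theorem~\ref{thm:main}.

\section{Updating without randomization}\label{sec:det}

The deterministic algorithm needs no grid. For every point $p=(i,j)\in D$, it keeps a spanning forest $F_p$ of $H_{i-1,j-1}$. The graph $H_{i,j}$ has just one or two further edges, those with $x=i$ and $y=j$, and it has a cycle containing them. So there is a cycle $z_p$ with point $p$ that is the sum of these edges and at most two paths in $F_p$.

\paragraph{Data structure for the forests.}
We use topology trees~\cite{Fre}, after splitting vertices to make all degrees at most three; see also~\cite{AHLT}. They support linking, cutting, and connectivity queries in $O(\log m)$ worst-case time. In the same time, and without modifying the structure, they return the length, the heaviest edge, or the $k$-th vertex of a path. In particular, we can test whether an edge belongs to $z_p$ in $O(\log m)$ time.

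\begin{algr}\label{alg:det}
Swap $e=uu'$ and $f$, where $x(e)=i$ and $x(f)=i+1$. Let $p=(i,j)$ and $p'=(i+1,j')$ be the points of $D$ at these positions, when they exist.
\begin{enumerate}
\item Find the new points by applying Observation~\ref{obs:swap} to $z_p$ and $z_{p'}$.
\item If $p'$ exists and $e\in F_{p'}$, cut $e$ from $F_{p'}$. If, in addition, $p$ exists and $j<j'$, find a replacement as follows. The description of $z_p$ gives a walk from $u$ to $u'$ in $H_{i-1,j}$, made of at most two paths in $F_p$ and at most one other edge. By binary search, find an edge of this walk with exactly one endpoint in the tree of $u$ in $F_{p'}$. Link it into $F_{p'}$.
\item Assign each forest to the new point with the same $y$-value. If that point is $(i+1,k)$, where $y(f)<k$, and $f$ joins two trees of its forest, link $f$.
\end{enumerate}
\end{algr}

\begin{proposition}
Algorithm~\ref{alg:det} correctly updates $D$ and the forests, using $O(1)$ links and cuts and $O(\log m)$ queries.
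\end{proposition}

\begin{proof}
The swap changes only the graphs $H_{i,\cdot}$, so the forests of all other points remain valid. The cycles $z_q$, $q\in D$, form an adapted basis, which justifies Step~1. A cycle with $x$-value $i$ must have $z_p$ as a term, and then its $y$-value is at least $j$. Hence $e$ lies on a cycle of $H_{i,j'-1}$ exactly when $p$ exists and $j<j'$. In that case the walk lies in $H_{i-1,j'-1}$, and the edge found reconnects the two trees. After Step~2, the two forests thus span $H_{i-1,j-1}$ and $H_{i-1,j'-1}$. Step~3 accounts for the one edge now at position $i$.
\end{proof}

\paragraph{Preprocessing.}
The forests must share memory. A topology tree, accessed through a fixed binary tree on the vertex and edge names, is a pointer structure of bounded in-degree. By~\cite{DSST}, such a structure can be made \emph{fully persistent}: any version can be read or modified, at constant amortized time per step and constant amortized space per modification.

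Run Algorithm~\ref{alg:sweep} on this persistent structure, with weights $y(e)$. After $i-1$ insertions, it holds the minimum spanning forest of $H_{i-1,N}$. The edges of weight less than $j$ in that version span $H_{i-1,j-1}$. We represent $F_{(i,j)}$ by this version and the threshold $j$, ignoring all edges whose weight reaches the threshold. Stored weights and thresholds are not changed by swaps. A heaviest-edge query tells whether a path contains an ignored edge. To link two trees, we first cut the heaviest edge of the stored path between the endpoints, if there is such a path, and then insert the new edge with weight $0$.

The construction takes $O(m\log m)$ time and space, and each swap adds $O(\log m)$ amortized space. Rebuilding after every $m$ switches gives the following.

\begin{theorem}\label{thm:det}
The barcode of a graph zigzag filtration of length $m$ can be maintained deterministically in $O(\log^2m)$ amortized time per switch, with $O(m\log m)$ preprocessing time and space.
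\end{theorem}

\section{Computing graph zigzag persistence}\label{sec:static}

Let $n\ge2$ bound the number of vertices and edges of each $G_i$. The graph $\hat G$ may have far more than $n$ vertices, but most of them can be discarded during the computation. Scan $\Fcal$ from left to right, and call a vertex copy \emph{expired} once it has been deleted. No later edge is incident to an expired vertex.

\paragraph{Edge-edge pairs.}
Run Algorithm~\ref{alg:sweep} during the scan, creating each vertex when it is added. Whenever an expired vertex has degree at most one in the forest, remove it. Whenever it has degree two, replace it and its two edges by a single edge carrying the larger $y$-value. These reductions preserve connectivity and path maxima between unexpired vertices. When the algorithm removes a merged edge, the remaining pieces of the path that it represents lead to no unexpired vertex, so they may be removed with it. The reported points are therefore unchanged.

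Every expired vertex that survives has degree at least three, so the forest has $O(n)$ vertices. Each reduction eliminates a vertex permanently. In total there are $O(m)$ Link-Cut operations~\cite{ST}, each taking $O(\log n)$ time.

\paragraph{Other pairs.}
For each component of the ascending part, keep its oldest vertex and a list of its unexpired vertices, each of which points to the list. When an edge joins two components, pair it with the younger of their oldest vertices, and move the shorter list into the longer one.

Give an unexpired vertex in a list of length $\ell$ the potential $\log_2(n/\ell)$. A new vertex adds $\log_2n$ to the total. An expiration adds at most $(\ell-1)\log_2\frac{\ell}{\ell-1}=O(1)$. Each moved vertex releases at least one unit. The total time is thus $O(m\log n)$. Scanning $\Fcal$ backwards handles the descending part, and one traversal of $\hat G$ gives the closed-closed bars in dimension $0$. By Fact~\ref{fact}, we conclude:

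\begin{theorem}
The barcode of a graph zigzag filtration of length $m$, whose graphs have size at most $n$, can be computed deterministically in $O(m\log n)$ time.
\end{theorem}

\section{Discussion}

Theorem~\ref{thm:main} brings the cost of a switch in graph zigzag persistence down to the bound known for standard graph persistence. It relies on randomization and word operations. Whether $O(\log m)$ time can be achieved deterministically in the worst case remains open. We also prove no lower bound for switches, so sublogarithmic time is not excluded.

Operations that lengthen the filtration behave differently. Add vertices $v_0,\dots,v_k$, then the edges $e_i=v_iv_{i+1}$ for $i=k-1,\dots,0$, and then delete everything. Each $e_i$ is paired with $v_{i+1}$. Now insert the addition and immediate deletion of $v_0v_k$ just after the vertices. In the ascending part, each $e_i$ with $i\ge1$ becomes paired with $v_i$. A single such operation thus changes $\Omega(m)$ pairs. For these operations, one should look for output-sensitive bounds or an implicit representation of the barcode.

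\end{document}
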